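# Self-Financing Sequential Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much of the surplus from efficient sequential search a market can deliver when both sides have private information. Firms know their production costs and the distribution of their products' quality. The consumer knows her tastes and search costs, and she alone sees the outcome of each inspection. If subsidies must be funded as they are paid, the market can collapse entirely. A platform that only has to break even on average can always secure a fraction $(e-2)/(e-1)\approx0.418$ of the first-best surplus, for any number of firms and arbitrary finite distributions. It rates the firms, lets the consumer search freely, and occasionally subsidizes inspections in exchange for reviews. When a firm's information about quality is a match probability, posted prices secure one half, and no mechanism guarantees more. One half is also the exact answer for arbitrary quality information if there is a single firm, or if the platform hosts the consumer's search agent.

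## 1 Introduction

Efficient search requires information that no single participant has. The rule of Weitzman (1979) ranks products using the distribution of their quality, the cost of producing them, and the cost of inspecting them. Firms know the first two. The consumer knows the third, along with what she likes and what she has found so far. Each side can gain by misrepresenting its part.

Candelas, Immorlica and Lucier (2026) propose inspection subsidies as a way to coordinate such a market. In their model a product either matches or fails to match, and each firm privately knows its match probability. All firms earn the same margin, and the consumer's preferences are public. Better firms then offer larger subsidies. In the selected equilibrium, the consumer searches in order of quality, apart from a pool at the top. This leaves open whether attention can be allocated well in a general search market, by subsidies or by any other means.

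Section 2 sets out such a market. Firms differ privately in both cost and quality, the consumer has a private type, and inspections have arbitrary, privately observed outcomes. The model contains the bilateral trade problem of Myerson and Satterthwaite (1983), so full efficiency is impossible. It also has the adverse selection of Akerlof (1970). Our benchmark is the surplus, net of all production and inspection costs, of a planner who knows every type and searches optimally.

We ask three questions. Do subsidies paid by firms secure a constant share of this benchmark? If they do not, does any institution that operates without outside money? And what is the largest share that can be guaranteed?

Section 3 answers the first question in the negative. In a market with one firm and two types, every mechanism that never pays out more than it collects has zero surplus (Theorem 1).

Section 4 contains the main result. A platform that breaks even in expectation guarantees $(e-2)/(e-1)$ of the first best in every market, and one half if there is a single firm (Theorem 2). The platform never asks for the consumer's type and does not direct her search. It publishes ratings, which are noisy but correct on average, and collects a price when she buys. Rare, fully subsidized inspections keep the firms honest.

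Section 5 returns to the case in which a firm's information about quality is a match probability, now with private costs and a privately informed consumer. Here the third question has an exact answer. Ratings and posted prices guarantee one half (Theorem 3), and nothing guarantees more (Theorem 4). Section 6 obtains the same exact answer in all markets when search is delegated to an agent whose findings the platform observes (Theorem 5). With several firms, general quality information and private findings, we do not determine the best constant. It lies between $0.418$ and $1/2$.

**Relation to the literature.** One literature designs mechanisms around Weitzman's rule. Crémer, Spiegel and Zheng (2007) and Kleinberg, Waggoner and Weyl (2016) coordinate costly search among bidders. Athey and Ellison (2011) sort privately informed advertisers through an auction. Chawla et al. (2026) price inspections, and Liu, Zhang and Wang (2026) study a platform that charges both sides when match probabilities are public. We instead seek a surplus guarantee that survives adverse selection and private information on both sides.

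A second literature approximates first-best gains from trade with independent private values. Deng et al. (2022) obtained the first constant for bilateral trade. Liu, Qin, Ren and Wang (2026) showed that the best constant is one half, and Theorem 4 is their upper bound. Bei et al. (2026) and Liu, Qin and Wang (2026) extended the guarantee to matching markets. The closest paper is Bergemann et al. (2026), who extend it to multidimensional types. In these models, traders know their values when they report, and one trader's information does not affect another's value. Both assumptions fail in a search market with informed firms.

We take three ideas from Bergemann et al., who build on the duality of Cai, Devanur and Weinberg (2021). They read incentive multipliers as a Markov chain, pair a long clock with a short one, and thin the market, as we do in Section 6. Their argument dualizes the constraints of both sides. Our consumer acts repeatedly, after learning which firms are available, and we do not dualize her constraints. We use the firms' chains to construct ratings and prices to which she simply best-responds, and we handle competition by letting firms enter gradually. The latter argument resembles the measured continuous greedy algorithm of Feldman, Naor and Schwartz (2011).

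A third literature concerns interdependent values. Dobzinski et al. (2025) study welfare approximation in bilateral trade. Durvasula and Roughgarden (2026) bound equilibrium gains from trade in lemons markets, with a factor that depends on the probability of the worst signal. Their mechanisms do not use information that arrives later. We do, following Riordan and Sappington (1988) and Mezzetti (2004), but we impose no rank condition of the kind used by Crémer and McLean (1988). Undetectable misreports play the role that they play in Rahman (2012). Relatives of Theorem 1 are known for correlated private values; see Dobzinski and Shaulker (2024) and the discussion in Babaioff, Nisan and Shaulker (2026).

## 2 Environment

There are $n$ firms and one consumer. All sets below are finite.

Firm $j$ privately observes a type $t$, drawn with probability $f_j(t)>0$. The type determines a production cost $k_j(t)\in\mathbb R$ and a distribution $P_j(\cdot\mid t)$ over *findings* $y$. A finding is whatever an inspection of the product would reveal. We merge types that have the same cost and distribution, and write
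$$g_j(t,y)=f_j(t)P_j(y\mid t).$$

The consumer privately observes a type $b$. Inspecting product $j$ costs her $c_j(b)\ge0$ and reveals $y_j$ to her alone. She may buy at most one product, and only one that she has inspected. Product $j$ is worth $v_j(b,y_j)\in\mathbb R$ to her, and the firm bears its production cost only if it sells. The pairs $(t_j,y_j)$ and the type $b$ are mutually independent. All parties are risk neutral with quasilinear payoffs.

The environment of Candelas, Immorlica and Lucier has one consumer type, two findings, and $k_j\equiv-1$, since a match earns the firm one unit. Our model also allows a firm's cost to be related to its quality in any way, and the consumer's type to affect all products at once.

A *plan* specifies what to inspect next, when to stop and what to buy, as a function of past findings. There are finitely many plans. *Surplus* is the value of the purchased product, less its production cost and all inspection costs. The first best, $\mathrm{FB}$, is the expected surplus when the plan is chosen optimally with knowledge of $(b,t_1,\dots,t_n)$.

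### 2.1 Mechanisms

A platform knows the distributions and commits to a mechanism. It may communicate, randomize, control access to firms and arrange payments. It observes inspections and purchases, but not types or findings. A mechanism, together with a Bayes–Nash equilibrium, is *feasible* if every type of every participant has nonnegative interim utility and the platform has nonnegative expected profit.

**Definition 1.** A class of mechanisms *guarantees* $\rho$ if, in every market under consideration and for every $\delta>0$, it contains a feasible mechanism with expected surplus at least $\rho\,\mathrm{FB}-\delta$.

### 2.2 Listing Mechanisms

A *listing rule* maps the firms' reports to a lottery over a set of listed firms, a message to the consumer, and terms for each listed firm. The terms are a purchase price and an announced inspection subsidy, which may be negative. Payments must be integrable. Prices are *posted* if the message includes them. Otherwise they are fixed in advance but disclosed only when the consumer commits to buy. The rule also selects an optimal plan for each consumer type after each message, given truthful reports by the firms.

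**Timing.** In a *listing mechanism*, the firms first report their types. With probability $1-\varepsilon$, the platform applies a listing rule and the consumer searches as she wishes. With probability $\varepsilon$, it conducts an *audit*. It then pays the consumer $\max_b c_j(b)$ to inspect each product $j$, she reports the finding in a *review*, and nothing is sold. A firm's payment depends on its own report and, in an audit, on its review. Reviews do not affect the consumer's payoff, so she is willing to write them truthfully.

## 3 The Limits of Direct Subsidies

Is it enough to let firms pay for attention? Call a mechanism *pay-as-you-go* if the platform never pays out more than it collects, in any realization. This covers subsidies, prices, refunds and lotteries arranged between firms and the consumer. It also covers auctions for prominence and inspection tokens sold at or above face value.

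**Theorem 1 (Collapse).** *There is a market with one firm, two firm types and one consumer type in which $\mathrm{FB}>0$, but every feasible pay-as-you-go mechanism has zero surplus.*

*Proof.* Inspection costs $12/5$, and the finding is the consumer's value. The firm is equally likely to be good or a lemon. A good firm has cost $1$, and its value is $2$ or $5$ with equal probability. A lemon has cost $0$ and value $2$. Only the good firm is worth inspecting, and $\mathrm{FB}=1/20$.

Fix a feasible pay-as-you-go mechanism with surplus $S$, and suppose that the firm follows the good type's strategy. Let $I$ be the probability of inspection, which cannot depend on the finding. Given finding $y$, let $x_y\le I$ be the probability of sale, $p_y$ the consumer's expected payment, and $\pi_y\le p_y$ the firm's expected receipt.

Only the good type produces a $5$, and a consumer who finds $5$ can act as if she had found $2$. Hence $p_5-p_2\le5(x_5-x_2)$. The good type's participation constraint then gives
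$$0\le\frac{\pi_2+\pi_5}{2}-\frac{x_2+x_5}{2}\le\frac{\pi_2+p_2}{2}-(3x_2-2x_5).$$
Surplus is the sum of all expected payoffs, each of which is nonnegative. The lemon earns at least $\pi_2$ by imitation, and the platform earns at least $(p_2-\pi_2)/4$. Thus
$$S\ge\frac{\pi_2}{2}+\frac{p_2-\pi_2}{4}\ge\frac{3x_2-2x_5}{2}.$$
On the other hand, the lemon creates no positive surplus, and $I\ge(x_2+11x_5)/12$. Thus
$$S\le\frac12\Big(\frac{x_2}{2}+2x_5-\frac{12}{5}I\Big)\le\frac{3x_2-2x_5}{20}.$$
So $0\le S\le S/10$, which gives $S=0$. ∎

Inspection pays only if the consumer nearly always buys afterwards. Any such arrangement attracts the lemon, whose cost is lower. A penalty for a poor finding would deter the lemon, but the money must go somewhere. If it goes to the consumer, she will always claim a poor finding. If it stays with the platform, the participants lose more than the available surplus. A platform that balances its budget on average can return the penalty as a bonus for a good finding.

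## 4 A Guarantee for Every Search Market

**Theorem 2 (Self-financing search).** *Listing mechanisms guarantee $(e-2)/(e-1)$ in all markets. In markets with one firm, they guarantee $1/2$.*

The proof has three steps. We first replace the firms' incentive constraints and the budget constraint with virtual costs. We then construct a family of offers for each firm, along which the platform's virtual profit equals the rate at which the consumer loses utility. Finally, we let the firms enter the market at random times. We assume $\mathrm{FB}>0$ from now on, since otherwise there is nothing to prove.

### 4.1 Virtual Costs

For a listing rule $x$, let $U(x)$ be the consumer's expected utility when firms report truthfully.

**Lemma 1.** *Let $\mathcal X$ be the set of all listing rules, or the set of those with posted prices. There are a number $S^*$, a number $\tau\ge0$, and matrices $K_j$ indexed by firm $j$'s types, with nonnegative off-diagonal entries and nonpositive row sums, such that the following hold.*

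*(a) Feasible mechanisms that use rules in $\mathcal X$ attain surplus arbitrarily close to $S^*$.*

*(b) For every firm $j$, type $r$ and finding $y$,*
$$\sum_t g_j(t,y)K_j(t,r)=-\tau g_j(r,y).\tag{1}$$

*(c) Put $a=1/(1+\tau)$, and define virtual costs $\psi_j$ by*
$$g_j(r,y)\psi_j(r,y)=a\sum_t g_j(t,y)k_j(t)(\mathrm{Id}-K_j)(t,r).\tag{2}$$
*Let $\Pi(x)$ be $1/a$ times the expectation of the consumer's net payment less the virtual cost $\psi_j(t_j,y_j)$ of the product sold, if any. Then*
$$U(x)+\Pi(x)\le S^*\qquad\text{for every }x\in\mathcal X.\tag{3}$$

The proof is in Appendix A. If $g_j(r,y)=0$, then every term on the left of (1) vanishes, so both sides of (2) are zero. In that case we set $\psi_j(r,y)=0$.

Here $\tau$ is the multiplier on the budget, and $K_j$ collects the multipliers on the firm's constraints. Equation (1) holds separately for each finding because payments can depend on reviews. It says that the only misreports that matter are mixtures that reviews cannot detect.

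We call $\Pi$ the *virtual profit*. By (3), it suffices to find listing rules for which $U+\Pi$ is large. These rules need not respect the firms' incentives or the budget. They serve only to bound $S^*$ from below.

### 4.2 Ratings and Prices

Fix a firm and drop its subscript. The matrix $K$ generates a continuous-time Markov chain on types that may be killed. Its transition matrix over a period of length $h$ is $e^{hK}$. We index offers by a parameter $\theta>0$, which we call their *age*, and put
$$z=1-e^{-\theta/a},\qquad h=-a\ln z,\qquad A(\theta)=z^{1-a}=e^{-\tau h}.$$

**Definition 2.** An *attempt at age $\theta$* starts the chain at the firm's report $t$ and runs it for time $h$. If the chain is killed, the firm is not listed. If it ends at $r$, the firm is listed with *rating* $r$, no subsidy, and the undisclosed price
$$p=\frac{k(r)-z\,k(t)}{1-z}.$$
The consumer is told $\theta$ and $r$.

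The price extrapolates from the firm's own cost through the cost of the type named by its rating.

**Lemma 2.** *An attempt at age $\theta$ lists the firm with rating $r$ and finding $y$ with probability $A(\theta)g(r,y)$. When $g(r,y)>0$, let $q_\theta(r,y)$ and $\bar\psi_\theta(r,y)$ be the expected price and expected virtual cost given this event. Then $q_\theta(r,y)$ is bounded, Lipschitz and differentiable in $\theta>0$, with*
$$q_0(r,y):=\lim_{\theta\downarrow0}q_\theta(r,y)=k(r),\qquad\frac{dq_\theta}{d\theta}=\frac{q_\theta-\bar\psi_\theta}{a}.\tag{4}$$

*Proof.* By (1), the row vector $g(\cdot,y)$ satisfies $g(\cdot,y)e^{hK}=e^{-\tau h}g(\cdot,y)$. This is the first claim.

Let $\ell$ be the row vector with entries $g(t,y)k(t)$. The expected true cost, given the event, is
$$m(h)=\frac{e^{\tau h}(\ell e^{hK})(r)}{g(r,y)}.$$
By (2),
$$\bar\psi_\theta=\frac{a\,e^{\tau h}\big(\ell(\mathrm{Id}-K)e^{hK}\big)(r)}{g(r,y)}=a(m+\tau m-m')=m-am'.$$
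Both $m$ and $\bar\psi_\theta$ are conditional expectations of bounded variables, so $m'$ is bounded.

Now $(1-z)q_\theta=k(r)-zm(h)$. Differentiating in $z$ and using $dh/dz=-a/z$ gives
$$(1-z)\frac{dq_\theta}{dz}=q_\theta-m+am'=q_\theta-\bar\psi_\theta.$$
Since $dz/d\theta=(1-z)/a$, this is the differential equation in (4). Finally, $m(0)=k(r)$, so
$$|q_\theta-k(r)|=\frac{z\,|m(0)-m(h)|}{1-z}\le\frac{zh}{1-z}\sup|m'|.$$
The factor $zh/(1-z)$ is at most $a$ and tends to zero as $\theta\downarrow0$. This gives the limit and boundedness, and (4) then gives the Lipschitz property. ∎

Ratings can therefore be taken at face value. At every age, a listed firm's rating is distributed as a type, and its finding is distributed as if the rating were the true type. Age affects only the expected price. An offer of age zero is equivalent to a firm that reveals its type and sells at cost.

Suppose that ages are drawn, and attempts made, independently across firms, with ages independent of types. Record the outcome in a profile $\boldsymbol\theta$, whose $j$th entry is firm $j$'s age if it is listed and $\emptyset$ otherwise. Let $W(\boldsymbol\theta)$ and $\Pi(\boldsymbol\theta)$ be the consumer's expected utility and the virtual profit, conditional on this profile. We extend $W$ to age zero using $q_0$. Then $W$ and $\Pi$ are bounded, and $W(0,\dots,0)=\mathrm{FB}$. Write $\boldsymbol\theta+s$ for the profile in which every listed firm is older by $s$.

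**Lemma 3.** *For every $\boldsymbol\theta$ and $s\ge0$,*
$$W(\boldsymbol\theta)-W(\boldsymbol\theta+s)=\int_0^s\Pi(\boldsymbol\theta+u)\,du.$$

*Proof.* Condition on the consumer's type and on the ratings, whose distribution does not depend on the ages. Findings are independent with laws $P_j(\cdot\mid r_j)$. Given all findings, firm $j$'s expected price is $q_{\theta_j+u}(r_j,y_j)$.

The utility of any fixed plan is therefore Lipschitz and differentiable in $u>0$. By (4), its derivative is minus the virtual profit generated by that plan. The consumer's utility is the maximum over finitely many plans, so it is Lipschitz. Wherever it is differentiable, its derivative equals that of every optimal plan. Integrate over $u$, and average over her type and the ratings. ∎

We will choose ages using the identity
$$\int_0^s\frac{e^{-(s-\theta)}}{A(\theta)}\,d\theta=(1-e^{-s/a})^a\le1,\tag{5}$$
which holds because $e^\theta z^a$ has derivative $e^\theta z^{a-1}=e^\theta/A(\theta)$. Multiplying by $e^{-s}$ and integrating over $s>0$ gives
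$$\int_0^\infty\frac{e^{-\theta}}{2A(\theta)}\,d\theta\le1.\tag{6}$$

*Proof of Theorem 2 for one firm.* Make an attempt at an age drawn with density $e^{-\theta}/(2A(\theta))$, and list nobody with the remaining probability. Prices are integrable, because the chain jumps with probability $O(h)$ and $zh/(1-z)\le a$. The firm is listed at age $\theta$ with density $e^{-\theta}/2$. By (3) and Lemma 3,
$$S^*\ge\frac12\int_0^\infty e^{-\theta}\big(W(\theta)-W'(\theta)\big)\,d\theta=\frac{W(0)}2=\frac{\mathrm{FB}}2.\qquad∎$$

### 4.3 Gradual Entry

Attempts at young ages may rarely succeed, so with many firms we cannot count on listing all of them young at once. We therefore let them enter one at a time. Let
$$\Delta_j(\boldsymbol\theta)=W(0,\boldsymbol\theta_{-j})-W(\emptyset,\boldsymbol\theta_{-j})$$
be the consumer's gain when firm $j$ enters at age zero. The next lemma shows that entry is valuable whenever her utility is far below the first best.

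**Lemma 4.** *For every profile, $\sum_j\Delta_j(\boldsymbol\theta)\ge\mathrm{FB}-W(\boldsymbol\theta)$.*

*Proof.* We prove the inequality conditional on $b$ and then average. Let $\lambda_j$ be the probability that the first-best planner buys product $j$. Let $\mathrm{FB}_j$ be the planner's expected gain from buying $j$, less the expected cost of inspecting $j$. Then $\sum_j\lambda_j\le1$ and $\sum_j\mathrm{FB}_j=\mathrm{FB}$.

When $j$ has age zero, the consumer can proceed as follows. She treats its rating as its type, draws fictitious types and findings for the other firms from their priors, and simulates the planner. She really inspects or buys $j$ whenever the planner would. If she has not bought $j$ at the end, she searches optimally among the other listed firms.

The first stage yields $\mathrm{FB}_j$ and is independent of the other firms' actual ratings and findings. Her total utility is thus $\mathrm{FB}_j+(1-\lambda_j)W(\emptyset,\boldsymbol\theta_{-j})$. Since she can ignore a listed firm, $0\le W(\emptyset,\boldsymbol\theta_{-j})\le W(\boldsymbol\theta)$. Hence $\Delta_j\ge\mathrm{FB}_j-\lambda_jW(\boldsymbol\theta)$. Sum over $j$. ∎

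*Proof of Theorem 2 for any number of firms.* For each $s\ge0$, define a listing rule $x_s$ as follows. Independently for each firm, make an attempt at an age $\theta\in(0,s)$ drawn with density $e^{-(s-\theta)}/A(\theta)$. With the remaining probability, leave the firm unlisted. This is possible by (5), and the firm is listed at age $\theta$ with density $e^{-(s-\theta)}$.

The resulting profile has a simple description. Draw independent entry times $\sigma_j$, each exponential with mean one. Let $\theta_j(s)=s-\sigma_j$ if $\sigma_j\le s$, and $\theta_j(s)=\emptyset$ otherwise. Then $\boldsymbol\theta(s)$ has the same law as the profile under $x_s$.

Let $V(s)=U(x_s)=\mathbb E\,W(\boldsymbol\theta(s))$. Along a sample path, $W$ starts at zero and jumps by $\Delta_j$ when firm $j$ enters. Between entries it evolves as in Lemma 3. Because $\Delta_j$ does not depend on firm $j$'s own coordinate, taking expectations gives
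$$V(s)=\int_0^s\Big(e^{-u}\,\mathbb E\sum_j\Delta_j(\boldsymbol\theta(u))-\Pi(x_u)\Big)\,du.$$
Lemma 4 bounds the first term, and (3) gives $\Pi(x_u)\le S^*-V(u)$. So, almost everywhere,
$$V'(s)\ge e^{-s}\big(\mathrm{FB}-V(s)\big)+V(s)-S^*.$$
Let $J(s)=\exp(-s-e^{-s})$. The inequality becomes $(JV)'\ge J\,(e^{-s}\mathrm{FB}-S^*)$. The function $JV$ vanishes at zero, and it vanishes at infinity because $V$ is bounded. Integrating and substituting $w=e^{-s}$ yields
$$S^*\ge\mathrm{FB}\,\frac{\int_0^1we^{-w}\,dw}{\int_0^1e^{-w}\,dw}=\frac{e-2}{e-1}\,\mathrm{FB}.$$
Lemma 1(a) completes the proof. ∎

The argument does not use the index structure of optimal search. It applies equally when products can be bought uninspected or are inspected in finitely many stages. The only change is in Appendix A, where $F(b,t)$ becomes the value of the corresponding one-product problem and the fee is charged for access to the product.

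## 5 Posted Prices and the Exact Guarantee

A *match-probability market* is one in which each product has a finding $0$, meaning no match, with $v_j(b,0)<k_j(t)$ for all $b$ and $t$, and
$$P_j(y\mid t)=\mu_j(t)Q_j(y)\qquad\text{for }y\ne0.$$
Each firm privately knows its cost and its match probability $\mu_j(t)$. Given a match, the finding is drawn from a fixed distribution $Q_j$. The consumer's values for matches and her search costs are unrestricted.

**Theorem 3 (Posted prices).** *In match-probability markets, listing mechanisms with posted prices guarantee $1/2$.*

We use the following form of Weitzman's theorem (Kleinberg, Waggoner and Weyl, 2016; Choi, Dai and Kim, 2018). Consider independent, finitely supported prizes $Z_j$ with inspection costs $c_j$. Let $\zeta_j$ be the smallest solution of $\mathbb E(Z_j-\zeta_j)^+=c_j$, and call $\min\{Z_j,\zeta_j\}$ the *effective value*. Optimal search yields the expected maximum of zero and the effective values. Raising a posted price lowers the effective value by the same amount.

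*Proof.* Apply Lemma 1 to rules with posted prices. The nonzero vectors $g_j(\cdot,y)$ with $y\ne0$ are proportional to one another. Hence $q_\theta(r,y)$ and $\bar\psi_\theta(r,y)$ take common values $q_\theta(r)$ and $\bar\psi_\theta(r)$ on these findings. If $\mu_j(r)=0$, set both equal to $k_j(r)$.

Independently for each firm, make an attempt at an age drawn with the density in (6). If it succeeds, announce only the rating $r$ and the posted price
$$p_\theta=\max\{q_\theta(r),k_j(r)\}.$$
By Lemma 2, the finding has law $P_j(\cdot\mid r)$ given this announcement. The consumer never buys after finding no match. Let her break ties between plans in a fixed order.

*Step 1: virtual profit from one firm.* Fix $j$, its rating $r$, the consumer's type and the other firms' listings. Write $k=k_j(r)$. Let $\phi(p)$ be the consumer's gain from having $j$ listed at price $p$, and let $D(p)$ be the probability that she buys it. As in Lemma 3, $\frac{d}{d\theta}\phi(p_\theta)=-p_\theta'D(p_\theta)$ almost everywhere.

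Let $d_\theta=p_\theta-q_\theta\ge0$. Where $d_\theta>0$, we have $p_\theta=k$. Almost everywhere on the set where $d_\theta=0$, we have $d_\theta'=0$. By (4), the virtual profit from $j$ at age $\theta$ is therefore, almost everywhere,
$$\frac{p_\theta-\bar\psi_\theta}{a}D(p_\theta)=-\frac{d}{d\theta}\phi(p_\theta)+\Big(\frac{d_\theta}{a}-d_\theta'\Big)D(k).$$
Since $d_0=0$ and $a\le1$,
$$\int_0^\infty e^{-\theta}\Big(\frac{d_\theta}{a}-d_\theta'\Big)d\theta=\Big(\frac1a-1\Big)\int_0^\infty e^{-\theta}d_\theta\,d\theta\ge0.$$
Integrating by parts against the listing density $e^{-\theta}/2$, the virtual profit from $j$ is at least
$$\frac12\phi(k)-\int_0^\infty\frac{e^{-\theta}}2\phi(p_\theta)\,d\theta.\tag{7}$$

*Step 2: summing over firms.* Let $w_j$ be firm $j$'s effective value at its posted price, with $w_j=-\infty$ if it is unlisted. Let $\kappa_j$ be its effective value at price $k_j(r_j)$. For an unlisted firm, define $\kappa_j$ using a fresh draw of $(r_j,y_j)$ from $g_j$. Given $b$, the pairs $(w_j,\kappa_j)$ are independent across firms. Moreover, $w_j\le\kappa_j$ and $\mathbb E\max\{0,\kappa_1,\dots,\kappa_n\}=\mathrm{FB}$.

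Let $M=\max\{0,w_1,\dots,w_n\}$, so that $U=\mathbb EM$, and let $M_{-j}$ be the same maximum without $j$. In expectation, (7) equals
$$\tfrac12\mathbb E(\kappa_j-M_{-j})^+-\mathbb E(M-M_{-j}).$$
Because $w_j\le\kappa_j$, we have $(\kappa_j-M_{-j})^+=(\kappa_j-M)^++M-M_{-j}$. Also $\sum_j(M-M_{-j})\le M$, since at most one term is positive. Therefore
$$U+\Pi\ge\mathbb E\Big[M-\frac12\sum_j(M-M_{-j})+\frac12\sum_j(\kappa_j-M)^+\Big]\ge\frac12\,\mathbb E\Big[M+\sum_j(\kappa_j-M)^+\Big]\ge\frac{\mathrm{FB}}2.$$
Lemma 1 completes the proof. ∎

The improvement over Theorem 2 comes from the price floor, which ensures that $w_j\le\kappa_j$. In a general market the expected price depends on a finding that the platform cannot see, and this floor is unavailable.

**Theorem 4 (Liu, Qin, Ren and Wang, 2026).** *No class of mechanisms guarantees more than $1/2$, even with one firm, free inspection and a product that always matches.*

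Such a market is an instance of bilateral trade. Appendix B gives a short proof with finite type spaces.

## 6 Discussion: Agentic Search

Candelas, Immorlica and Lucier observe that the inspections of an AI agent can be audited. Suppose that the platform hosts the agent and sees its findings, while the consumer's type remains private.

In a *delegated rule*, the consumer reports her type. The platform then conducts the search at her expense and determines the sale and her payment. We require that truthful reporting be optimal for her, and give her nonnegative interim utility, when firms are truthful. Every listing rule is a delegated rule, since the platform can execute her optimal plan for her. Lemma 1 holds for delegated rules with the same proof.

**Theorem 5 (Delegated search).** *Mechanisms that use delegated rules guarantee $1/2$ in all markets, and this is the best possible guarantee.*

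*Proof.* Draw one age $\theta$ with the density in (6), and make independent attempts at this age for all firms. Replace each firm whose attempt fails with a simulated firm, whose rating and finding are drawn from $g_j$. Execute the plan that would be optimal for the reported consumer type if all firms were real and charged $q_\theta(r_j,y_j)$. Charge these prices for real products. Simulated inspections are free, and a simulated purchase ends the search with no sale.

By Lemma 2, each firm is real with probability $A(\theta)$, independently of all ratings and findings. For every consumer type, every plan therefore yields $A(\theta)$ times the utility it would yield if all firms were real. So truthful reporting is optimal and individually rational. Virtual profit is scaled by the same factor. Writing $\boldsymbol\theta=(\theta,\dots,\theta)$, Lemma 3 gives
$$U+\Pi=\frac12\int_0^\infty e^{-\theta}\big(W(\boldsymbol\theta)+\Pi(\boldsymbol\theta)\big)\,d\theta=\frac{\mathrm{FB}}2.$$
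The upper bound follows from Theorem 4, in which findings carry no information. ∎

## 7 Concluding Remarks

Adverse selection and costly inspection can eliminate all trade when subsidies must be funded as they are paid. If the platform can move money between good and bad reviews, a constant share of the efficient surplus is always attainable. With match probabilities, with one firm, or with delegated search, the worst case is exactly the one-half bound of ordinary bilateral trade.

These results describe what a market can attain, and they have limits. The platform must know the distributions, and we give no efficient algorithm for finding the mechanism. The guarantees concern the truthful equilibrium, in which the consumer is indifferent about her reviews. Participation is voluntary in expectation, but rare audits require large payments, and Theorem 2 uses prices disclosed only at purchase. Whether one half is attainable with several firms, general quality information and private findings remains open.

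## Appendix A. Omitted Proof for Section 4

*Proof of Lemma 1.* We use only that $\mathcal X$ is closed under publicly announced lotteries and contains the listing rules with posted prices.

**The program.** For $x\in\mathcal X$, let $R(x)$ be the consumer's expected net payment. Let $X_j(r,y)$ be the probability that firm $j$ sells when it reports $r$, its finding is $y$, and everyone else follows the prescribed strategies. Given $(r,y)$, this probability does not depend on the firm's true type.

Pair $x$ with arbitrary real payments $\pi_j(r,y)$, and define
$$u_j(t,r)=\sum_yP_j(y\mid t)\big(\pi_j(r,y)-k_j(t)X_j(r,y)\big),$$
$$B=R-\sum_{j,t,y}g_j(t,y)\pi_j(t,y),\qquad S=U+R-\sum_{j,t,y}g_j(t,y)k_j(t)X_j(t,y).$$
These are the firm's utility, the budget and the surplus. They are linear in $(U,R,X,\pi)$, which ranges over a finite-dimensional convex set. Let $S^*\le\mathrm{FB}$ be the supremum of $S$ subject to
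$$u_j(t,t)\ge u_j(t,r)\quad(r\ne t),\qquad u_j(t,t)\ge0,\qquad B\ge0.\tag{8}$$

**A strictly feasible point.** We construct two pairs $(x,\pi)$ and mix them.

For the first, choose $\bar k$ above all costs and a small $\gamma>0$. List at most one firm, choosing a firm $j$ that reports $r$ with probability $\gamma(\bar k-k_j(r))$. Post a price so low that the consumer always inspects and buys. Set
$$\pi_j(r,y)=\tfrac\gamma2\big(\bar k^2-k_j(r)^2\big)+2P_j(y\mid r)-\|P_j(\cdot\mid r)\|_2^2.$$
Dropping the subscript,
$$u(t,r)=\tfrac\gamma2\big[(\bar k-k(t))^2-(k(r)-k(t))^2\big]+\|P(\cdot\mid t)\|_2^2-\|P(\cdot\mid t)-P(\cdot\mid r)\|_2^2.$$
So all the firms' constraints hold strictly.

For the second, let
$$F_j(b,t)=\sum_yP_j(y\mid t)\big(v_j(b,y)-k_j(t)\big)^+-c_j(b).$$
Since $0<\mathrm{FB}\le\sum_j\mathbb E\,F_j^+$, some firm has $F^*=\max_{b,t}F_j(b,t)>0$. Fix this firm and drop its subscript. Choose $t^*$ so that $E=\{b:F(b,t^*)=F^*\}$ is nonempty.

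List only this firm, and only when it reports $t^*$. Post the price $k(t^*)$ and charge an inspection fee $F^*$. It is optimal for exactly the types in $E$ to inspect, and for them to buy when $v(b,y)\ge k(t^*)$. Set
$$\pi(t^*,y)=\sum_{b\in E}\Pr(b)\Big(v(b,y)\mathbf 1\{v(b,y)\ge k(t^*)\}-c(b)-F^*\Big),$$
and set all other payments to zero. Then
$$u(t,t^*)\le\sum_{b\in E}\Pr(b)\big(F(b,t)-F^*\big)\le0,$$
with equality when $t=t^*$. Every other report yields zero, so the firms' constraints hold. Sales revenue exactly covers the expected payment to the firm, leaving $B=f(t^*)\Pr(E)F^*>0$.

A mixture with a small positive weight on the first pair satisfies every inequality in (8) strictly.

**Part (a).** By mixing a nearly optimal pair with the strictly feasible one, we obtain a pair that satisfies (8), has $B>0$, and has $S$ arbitrarily close to $S^*$. Apply $x$ with probability $1-\varepsilon$. Otherwise conduct an audit, and pay firm $j$ the amount $(1-\varepsilon)\pi_j(r,y)/\varepsilon$, where $y$ is its review.

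The firms' utilities are $(1-\varepsilon)u_j(t,r)$, so they participate and report truthfully. The consumer best-responds under $x$, is willing to comply in an audit, and has nonnegative utility in both cases. The platform's expected profit is
$$(1-\varepsilon)B-\varepsilon\sum_j\max_bc_j(b),$$
which is positive for small $\varepsilon$. Surplus tends to $S$ as $\varepsilon\to0$.

**Parts (b) and (c).** A convex program with finite value and a strictly feasible point has Lagrange multipliers (Rockafellar, 1970, Section 28). So there are $\alpha_j(t,r),\eta_j(t),\tau\ge0$ such that, for all $(x,\pi)$,
$$S+\tau B+\sum_j\sum_{t\ne r}\alpha_j(t,r)\big(u_j(t,t)-u_j(t,r)\big)+\sum_{j,t}\eta_j(t)u_j(t,t)\le S^*.$$
Define
$$K_j(t,r)=\frac{\alpha_j(t,r)}{f_j(t)}\quad(r\ne t),\qquad K_j(t,t)=-\frac{\eta_j(t)+\sum_{r\ne t}\alpha_j(t,r)}{f_j(t)}.$$
These matrices have the required signs, and the inequality reads
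$$S+\tau B-\sum_{j,t,r}f_j(t)K_j(t,r)u_j(t,r)\le S^*.$$
The payment $\pi_j(r,y)$ is unrestricted, so its coefficient must vanish. That coefficient is $-\tau g_j(r,y)-\sum_tg_j(t,y)K_j(t,r)$, which proves (1). The remaining terms are
$$U+(1+\tau)R-\sum_{j,r,y}X_j(r,y)\sum_tg_j(t,y)k_j(t)(\mathrm{Id}-K_j)(t,r).$$
By (2), they equal $U+\Pi$. This proves (3). ∎

## Appendix B. Omitted Proof for Section 5

*Proof of Theorem 4.* Fix $\beta\in(0,1)$ and an integer $N$. Let the consumer's value $v$ and the quantity $1-k$ be independent and identically distributed on $\{1/N,2/N,\dots,1\}$, with
$$\Pr(v\ge i/N)=G_i=i^{-\beta},\qquad G_{N+1}=0.$$
Fix a feasible mechanism with surplus $S$, and let $x_i$ be the probability of trade when $v=i/N$. Type $i+1$ can imitate type $i$, so its utility exceeds that of type $i$ by at least $x_i/N$. The consumer's expected utility is therefore at least $\sum_iG_{i+1}x_i/N$. The same bound holds for the firm, with $1-k$ in place of $v$.

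The two expected utilities sum to at most $S$. Subtracting $\beta$ times these lower bounds from $S$ gives
$$(1-\beta)S\le\mathbb E\big[(\varphi(v)+\varphi(1-k)-1)\mathbf 1\{\text{trade}\}\big],\qquad\varphi(i/N)=\frac1N\Big(i-\frac{\beta G_{i+1}}{G_i-G_{i+1}}\Big).$$
We have $\varphi(1)=1$. For $i<N$, the inequality $(1+1/i)^\beta-1\le\beta/i$ gives $\varphi(i/N)\le0$. The integrand is thus positive only when $v=1-k=1$, and
$$S\le\frac{N^{-2\beta}}{1-\beta}.$$
Meanwhile, $\mathrm{FB}=\mathbb E(v-k)^+=\frac1N\sum_{i=1}^NG_iG_{N+1-i}$. By Fatou's lemma,
$$\liminf_{N\to\infty}N^{2\beta}\,\mathrm{FB}\ge\int_0^1\big(w(1-w)\big)^{-\beta}dw\ge2\int_0^{1/2}w^{-\beta}dw=\frac{2^\beta}{1-\beta}.$$
So no guarantee exceeds $2^{-\beta}$. Let $\beta\uparrow1$. ∎
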